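\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\mca}{\mathcal{A}}
\newcommand{\mcm}{\mathcal{M}}
\newcommand{\tPio}{\widetilde{\Pi}^{\circ}}
\newcommand{\ler}{\leq_\circ}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\bd}{Bound}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title{Relabeled plabic seeds from column operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

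\begin{abstract}
Fraser and Sherman-Bennett gave a criterion for a reduced plabic graph with permuted boundary labels to define a cluster structure on an open positroid variety. We give a short proof of their theorem, including its assertion about total positivity. A triangular matrix factorization yields an isomorphism of positroid varieties which carries the seed of the original graph exactly onto that of the relabeled graph. A rank count on one interval of columns yields the characterization by weak separation. As in the original proof, we use the Galashin--Lam theorem for ordinary plabic graphs. We do not need twist maps, boundary measurements, toggles, quasi-equivalence, or the relabeling theorem of Farber and Galashin.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper explains by linear algebra why permuting the boundary labels of a plabic graph can turn a seed for one open positroid variety into a seed for another.

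The \emph{open positroid varieties} of Knutson, Lam, and Speyer \cite{KLS} stratify the Grassmannian, and their totally nonnegative parts are Postnikov's positroid cells \cite{Pos}. We write $\tPio_\pi$ for the cone over the variety indexed by $\pi\in S_n$.\footnote{As in \cite{FSB}, all positroids are loopless, so all fixed points and lollipops are white.} By a construction of Scott \cite{Scott}, a reduced plabic graph $G$ with trip permutation $\mu$ provides a quiver and a Pl\"ucker coordinate for each face. Galashin and Lam \cite{GL}, following work of Leclerc \cite{Lec} and of Serhiyenko, Sherman-Bennett, and Williams \cite{SSBW}, proved that these data define a cluster structure on $\tPio_\mu$.

Now rename each boundary vertex $a$ of $G$ as $\rho(a)$, for some $\rho\in S_n$. The resulting \emph{relabeled plabic graph} $G^\rho$ has trip permutation $\pi=\rho\mu\rho^{-1}$. Its target face labels and its quiver form a candidate seed $\Sigma^T_{G^\rho}$ for $\tPio_\pi$. We prove the following result, which is the main theorem of \cite{FSB}. The order $\ler$ and weak separation are recalled in Section~\ref{sec:background}.

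\begin{maintheorem}[Fraser--Sherman-Bennett]\label{thm:main}
Let $\pi,\rho\in S_n$ satisfy $\pi\rho\ler\pi$, and let $G$ be a reduced plabic graph with trip permutation $\mu=\rho^{-1}\pi\rho$. The following are equivalent.
\begin{enumerate}
\item $\Sigma^T_{G^\rho}$ is a seed in $\bbc(\tPio_\pi)$, and its cluster algebra is $\bbc[\tPio_\pi]$.
\item $G^\rho$ has $\dim\tPio_\pi$ faces; that is, $\dim\tPio_\mu=\dim\tPio_\pi$.
\item The target labels of the boundary faces of $G^\rho$, or equivalently of all its faces, are pairwise weakly separated.
\item $\tPio_\pi$ and $\tPio_\mu$ are isomorphic varieties.
\end{enumerate}
When these conditions hold, the positive part defined by $\Sigma^T_{G^\rho}$ is the positroid cell $\tPio_{\pi,>0}$.
\end{maintheorem}

The central implication is (2)$\Rightarrow$(1). We prove it by constructing an isomorphism
\[
\Phi\colon\tPio_\pi\to\tPio_\mu\quad\text{such that}\quad\Phi^*\Delta_I=\Delta_{\rho(I)}\ \text{ for every target label $I$ of $G$}.
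\]
Permuting columns by $\rho$ has this effect on minors, up to sign, but usually does not land in $\tPio_\mu$. We correct it by unitriangular column operations, found by factoring a matrix of linear relations among the columns (Proposition~\ref{prop:shift}). The face minors survive these operations because face labels are \emph{closed}: whenever a label contains a column, it contains every column that gets added to it. The same notion of closedness gives the equivalence of (2) and (3).

\medskip
\noindent\textbf{Earlier work.}
The proof in \cite{FSB} first uses toggles to show that the boundary minors are units. It then generalizes the twist of Muller and Speyer \cite{MSTwist} and inverts the generalized twist. Next it compares this twist with the boundary measurement map, using the main theorem of \cite{MSTwist} and a triangularity lemma. A double twist formula finally matches the seeds up to quasi-equivalence. Condition (3) is treated separately, with \cite[Theorem~6.3]{FG} used to pass from boundary faces to all faces. The proof below needs none of these tools, and quotes no result about relabeled graphs. Its outside inputs are Theorems~\ref{thm:KLS}, \ref{thm:OPS}, and~\ref{thm:GL}, all of which \cite{FSB} also uses. The last of these covers the case $\rho=\mathrm{id}$, and we do not reprove it.

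We know of no other proof of Theorem~\ref{thm:main}. Later work concerns the quasi-equivalence of the resulting cluster structures, which we do not discuss. Pressland \cite{Pre} and Casals, Le, Sherman-Bennett, and Weng \cite{CLSW} compared the source and target structures. Wu's preprint \cite{Wu} treats general relabelings, taking Theorem~\ref{thm:main} as an input.

Several of our ideas have precedents. The necklaces of Section~\ref{sec:closed} are those of \cite{FG,FSB}. The two observations in Lemma~\ref{lem:minors}, on triangular changes of columns and on signs, come from the triangularity and sign lemmas of \cite{FSB}; for the signs see also \cite{MSTwist}. The count \eqref{eq:count} is related to the weak form of Oh's theorem which \cite{FSB} proves by induction on toggles. Corollary~\ref{cor:faces} is due to Muller and Speyer. Encoding a configuration of vectors by an infinite matrix of recurrences is familiar from \cite{MGOST,Mul}. Proposition~\ref{prop:shift} is analogous to the cyclic shift of Deligne--Lusztig varieties \cite[\S1]{DL}, and conjugation by one simple reflection appears for positroids in \cite[\S4]{MSAcyclic}. Our contributions are the direct construction of $\Phi$ and the closure lemma (Lemma~\ref{lem:closure}).

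\medskip
\noindent\textbf{Outline.}
Section~\ref{sec:background} fixes notation and states the quoted results. Section~\ref{sec:closed} relates necklaces, closed subsets, and weak separation. Section~\ref{sec:maps} constructs the maps between positroid varieties, and Section~\ref{sec:main} deduces Theorem~\ref{thm:main}. Two counting arguments are postponed to Section~\ref{sec:proofs}.

\section{Background on positroids and plabic seeds}\label{sec:background}

We identify a $k$-subset $I\subseteq[n]$ with the periodic set $I+n\bbz\subseteq\bbz$. All intervals are intervals of integers.

\subsection{Affine permutations}
An \emph{affine permutation} is a bijection $g\colon\bbz\to\bbz$ commuting with translation by $n$. The average $\av(g)=\frac1n\sum_{a=1}^n(g(a)-a)$ is a group homomorphism to $\bbz$. Put
\[
\Inv(g)=\{(a,b)\in\bbz^2: a<b,\ g(a)>g(b)\}.
\]
The \emph{length} $\ell(g)=\ell(g^{-1})$ is the finite number of such pairs with $a\in[n]$. A product $gh$ reverses the order of a pair when exactly one of its two steps does. Therefore
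\begin{equation}\label{eq:additive}
\ell(gh)=\ell(g)+\ell(h)\iff\Inv(h)\subseteq\Inv(gh).
\end{equation}

Let $\bd(k,n)$ be the set of affine permutations $f$ with $\av(f)=k$ and $a<f(a)\le a+n$ for all $a$. Each $\pi\in S_n$ is the reduction modulo $n$ of a unique such $f$, called its \emph{lift}. If $\iota,\pi$ have lifts $i,f$, then $\iota\ler\pi$ means that $\av(i)=\av(f)$ and $\ell(f)=\ell(i)+\ell(i^{-1}f)$.

\subsection{Open positroid varieties}
A nonzero point of the cone over $\Gr(k,n)$ is represented by a $k\times n$ matrix $v$ of rank $k$, up to the action of $\mathrm{SL}_k$. Its Pl\"ucker coordinates are the maximal minors $\Delta_I(v)$, and the point is \emph{real} if they are real. Extend the list of columns to all of $\bbz$ by $v_{a+n}=(-1)^{k-1}v_a$, and define
\[
f_v(a)=\min\{b\ge a: v_a\in\spn(v_{a+1},\dots,v_b)\}.
\]
For $f\in\bd(k,n)$, let $\tPio_f=\{v:f_v=f\}$. Its \emph{positroid} $\mcm_f$ is the set of $I$ for which $\Delta_I$ does not vanish identically on $\tPio_f$. When $f$ is the lift of $\pi$, we also use the subscript $\pi$.

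\begin{thm}[\cite{KLS,Pos}]\label{thm:KLS}
For every $v$ of rank $k$, the map $f_v$ is an affine permutation with $\av(f_v)=k$. For $f\in\bd(k,n)$, the set $\tPio_f$ is an irreducible affine variety of dimension $k(n-k)+1-\ell(f)$. The positroid cell
\[
\tPio_{f,>0}=\{v\in\tPio_f:\Delta_I(v)>0\text{ for all }I\in\mcm_f\}
\]
is nonempty and connected, and equals $\{v\in\tPio_f:\Delta_I(v)\ge0\text{ for all }I\}$.
\end{thm}

We record two consequences of the definition, for $v\in\tPio_f$.
\begin{itemize}
\item[(V1)] For a finite interval $J$, the columns indexed by $J\setminus f^{-1}(J)$ form a basis of $\spn(v_c:c\in J)$. Indeed, they are exactly the columns of $J$ outside the span of the later columns of $J$.
\item[(V2)] For $a<b$, we have $f(a)=b$ if and only if $v_a$ and $v_b$ are nonzero and proportional modulo $\spn(v_{a+1},\dots,v_{b-1})$.
\end{itemize}
Let $\omega(a)=n+1-a$ and $f^\vee=\omega f^{-1}\omega$. By the symmetry of (V2), reversing the order of the columns is an isomorphism $\tPio_f\to\tPio_{f^\vee}$. It exchanges $\Delta_I$ and $\Delta_{\omega(I)}$, up to a sign independent of $I$.

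\subsection{Plabic graphs, weak separation, and seeds}
Two $k$-subsets $I,K$ are \emph{weakly separated} unless there are integers $a<b<c<d<a+n$ with $a,c\in I\setminus K$ and $b,d\in K\setminus I$.

We refer to \cite{Pos} for reduced plabic graphs and their trips. Let $G$ be such a graph, and let $m\in\bd(k,n)$ be the lift of its trip permutation. The \emph{source label} of a face is the set $K$ of starting points of the trips having that face on their left. Its \emph{target label} is the set $m(K)$ of their endpoints.

\begin{thm}[\cite{Pos,OPS}]\label{thm:OPS}
The graph $G$ has $\dim\tPio_m$ faces. Its target labels are distinct, pairwise weakly separated $k$-subsets, and so are its source labels. The target labels of the boundary faces are the terms of the Grassmann necklace
\begin{equation}\label{eq:necklace}
\{c: m^{-1}(c)<t\le c\}+n\bbz,\qquad t\in\bbz.
\end{equation}
\end{thm}

A \emph{seed} $\Sigma$ on an irreducible affine variety $V$ is a quiver with mutable and frozen vertices, labeled by a transcendence basis of $\bbc(V)$ whose frozen members are units of $\bbc[V]$. We write $\mca(\Sigma)$ for its cluster algebra \cite{FZ}, with frozen variables inverted. If $\mca(\Sigma)=\bbc[V]$, then the variables of $\Sigma$ generate the field $\bbc(V)$, and the locus where they are all positive is the \emph{positive part} defined by $\Sigma$.

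The dual quiver of $G$ has a vertex for each face, frozen when the face meets the boundary. Labeling its vertices by the Pl\"ucker coordinates of the target or source labels gives $\Sigma^T_G$ or $\Sigma^S_G$, respectively. Replacing each $\Delta_I$ in $\Sigma^T_G$ by $\Delta_{\rho(I)}$ gives $\Sigma^T_{G^\rho}$.

\begin{thm}[\cite{GL}]\label{thm:GL}
Each of $\Sigma^S_G$ and $\Sigma^T_G$ is a seed on $\tPio_m$, with cluster algebra $\bbc[\tPio_m]$ and positive part $\tPio_{m,>0}$.
\end{thm}

It suffices to know these two theorems for one labeling convention. Indeed, reflect $G$ and rename its boundary vertices by $\omega$. The mirror image of a trip, traversed backwards, is a trip with the same faces on its left. So the reflected graph belongs to $m^\vee$, and $\omega$ carries the source labels of either graph to the target labels of the other. The two quivers are opposite, which does not affect exchange relations.

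\section{Relabeled necklaces and closed subsets}\label{sec:closed}

We express the hypothesis $\pi\rho\ler\pi$ as a monotonicity property, and use it to study the boundary labels of a relabeled graph.

\subsection{Necklaces and column relations}

\begin{defn}[Compatibility]
An affine permutation $q$ is \emph{compatible} with $f\in\bd(k,n)$ if $\Inv(q)\subseteq\Inv(f)$. Equivalently,
\begin{equation}\label{eq:compatible}
x\le y\ \text{ and }\ f(x)\le f(y)\quad\Longrightarrow\quad q(x)\le q(y).
\end{equation}
\end{defn}

Throughout this section $q$ is compatible with $f$, and we set
\[
r=q^{-1},\qquad p=qf^{-1},\qquad m=qfq^{-1}.
\]
In Theorem~\ref{thm:main}, the permutations $f,r,m$ will reduce to $\pi,\rho,\mu$. We place no condition on $\av(q)$, so $q=f$ is also allowed.

\begin{lem}[Boundedness]\label{lem:bounded}
If $x\le y$, then $p(x)<q(x)\le p(y)+n$. In particular, $m\in\bd(k,n)$.
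\end{lem}

\begin{proof}
Apply \eqref{eq:compatible} to the pair $f^{-1}(x)<x$, whose images are $x<f(x)$, and to the pair $x\le f^{-1}(y)+n$, whose images are $f(x)\le y+n$. Taking $x=y=f(r(t))$ gives $t<m(t)\le t+n$. Finally, $\av(m)=\av(f)$.
\end{proof}

\begin{defn}[Necklace]
The \emph{necklace} of $(f,q)$ consists of the sets
\[
I_t=L_t+n\bbz,\qquad\text{where }L_t=\{z\in\bbz: p(z)<t\le q(z)\}.
\]
\end{defn}

Thus $q(I_t)$ is the Grassmann necklace \eqref{eq:necklace} of $m$. By Lemma~\ref{lem:bounded}, the elements of $L_t$ are distinct modulo $n$, so $|L_t|=k$. We also have $I_{t+n}=I_t$, and
\begin{equation}\label{eq:absent}
z\notin I_t\quad\text{whenever}\quad q(z)<t\le p(z)+n.
\end{equation}

We call a $\bbz\times\bbz$ matrix $R$ \emph{periodic} if $R_{c+n,b+n}=R_{cb}$ for all $c,b$.

\begin{lem}[Relation matrix]\label{lem:relations}
There is a periodic upper unitriangular matrix $R$ over $\bbc[\tPio_f]$, real at real points and with finitely supported columns, such that $vR=0$ at each $v\in\tPio_f$. Moreover, $R_{cb}=0$ when $q(c)<p(b)$, and $R_{cb}$ vanishes nowhere when $q(c)=p(b)$.
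\end{lem}

\begin{proof}
Let $a=f^{-1}(b)$, so that $p(b)=q(a)$. By (V2), and (V1) for the interval $[a,b)$, there is a unique relation
\[
v_b+\sum_{c:\ a\le c<b\le f(c)}R_{cb}\,v_c=0,
\]
and it has $R_{ab}\ne0$. Take this relation as column $b$ of $R$. Each index $c$ occurring in it, including $c=b$, has $c\ge a$ and $f(c)\ge f(a)$. Hence $q(c)\ge q(a)$.

By (V1) for $[b-n,b)$, the columns $v_c$ with $c<b\le f(c)$ form a basis of $\bbc^k$ at every point of $\tPio_f$. So Cramer's rule expresses $R_{cb}$, up to sign, as a ratio of Pl\"ucker coordinates with nowhere vanishing denominator.
\end{proof}

\begin{lem}[Necklace terms are bases]\label{lem:bases}
Each $I_t$ belongs to $\mcm_f$.
\end{lem}

\begin{proof}
Let $v\in\tPio_f$ and $Z=\{z:q(z)\ge t\}$. If $b\in Z\setminus L_t$, then $p(b)\ge t$, so column $b$ of $R$ expresses $v_b$ in terms of earlier columns indexed by $Z$. Since $Z$ is bounded below, induction shows that the columns indexed by $L_t$ span those indexed by $Z$. The latter span $\bbc^k$, as $Z$ contains all large integers.
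\end{proof}

\subsection{Closed subsets and weak separation}

\begin{defn}[Closed subset]
Let $g$ be an affine permutation. A $k$-subset $I$ is \emph{$g$-closed} if $a\in I$ and $(a,b)\in\Inv(g)$ imply $b\in I$.
\end{defn}

\begin{lem}[Relabeling closed subsets]\label{lem:separated}
If $I$ and $K$ are $g$-closed and weakly separated, then $g(I)$ and $g(K)$ are weakly separated.
\end{lem}

\begin{proof}
If $a\in I\setminus K$ and $b\in K\setminus I$, then neither $(a,b)$ nor $(b,a)$ is an inversion of $g$. Hence a chain $g(a)<g(b)<g(c)<g(d)<g(a+n)$ with $a,c\in I\setminus K$ and $b,d\in K\setminus I$ would give $a<b<c<d<a+n$.
\end{proof}

In the other direction, weak separation forces closedness. We prove the next lemma in Section~\ref{sec:closureproof}.

\begin{lem}[Closure lemma]\label{lem:closure}
Let $K\in\mcm_f$ be weakly separated from every $I_t$. If $(x,y)\in\Inv(q)$ and $y\in K$, then $x\in K$. Equivalently, $q(K)$ is $q^{-1}$-closed.
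\end{lem}

We use it twice. The first application recovers \cite[Lemma~4.5]{MSTwist}.

\begin{cor}[Face labels are closed]\label{cor:faces}
If the trip permutation of a reduced plabic graph has lift $m$, then its target labels are $m^{-1}$-closed.
\end{cor}

\begin{proof}
By \eqref{eq:necklace}, the necklace of the pair $(m,m)$ consists of the source labels of the boundary faces. Any source label $K$ is weakly separated from these by Theorem~\ref{thm:OPS}, and lies in $\mcm_m$ by Theorem~\ref{thm:GL}. By Lemma~\ref{lem:closure}, the target label $m(K)$ is $m^{-1}$-closed.
\end{proof}

\begin{cor}[Weakly separated necklaces]\label{cor:necklace}
If the sets $I_t$ are pairwise weakly separated, then $\Inv(r)\subseteq\Inv(m^{-1})$.
\end{cor}

\begin{proof}
Let $(a,b)\in\Inv(r)$, and put $x=r(b)$ and $y=r(a)$. Then $(x,y)\in\Inv(q)$. For $s=p(y)+n+1$ we have $y\in I_{s-n}=I_s$, so $x\in I_s$ by Lemmas~\ref{lem:bases} and~\ref{lem:closure}. Lemma~\ref{lem:bounded} gives $q(x)<s$, so \eqref{eq:absent} forces $s>p(x)+n$. Since $x\ne y$, we get $p(x)<p(y)$, which reads $m^{-1}(b)<m^{-1}(a)$.
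\end{proof}

\section{Isomorphisms from column operations}\label{sec:maps}

We now construct maps between positroid varieties and compute their effect on the minors of closed subsets.

\begin{prop}[Corrected column permutation]\label{prop:shift}
Let $f\in\bd(k,n)$, let $q$ be an affine permutation, and put $m=qfq^{-1}$. In each case below, there is a regular map $\tPio_f\to\tPio_m$, $v\mapsto w$, which preserves real points and has the stated form for all $b\in\bbz$.
\begin{enumerate}
\item[(a)] If $\Inv(q)\subseteq\Inv(f)$, then $w_{q(b)}\in v_b+\spn(v_c:(c,b)\in\Inv(q))$.
\item[(b)] If $\Inv(q)\subseteq\Inv(f^{-1})$, then $w_{q(b)}\in v_b+\spn(v_c:(b,c)\in\Inv(q))$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) We factor the relation matrix as $R=XY$, where $X$ and $Y$ are upper unitriangular, the off-diagonal entries of $X$ are supported on $\Inv(q)$, and $Y$ vanishes on $\Inv(q)$. The equations to be solved are
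\[
X_{cb}+Y_{cb}=R_{cb}-\sum_{c<d<b}X_{cd}Y_{db}\qquad(c<b).
\]
Exactly one unknown on the left is allowed to be nonzero. So induction on $b-c$ gives a unique solution. It is periodic, and its entries are integer polynomials in those of $R$.

The relation $\Inv(q)$ is transitive, and $b-c$ is bounded on it. Hence $X-1$ is nilpotent, and the off-diagonal entries of $X^{-1}$ are also supported on $\Inv(q)$. Define
\[
w_{q(b)}=(vX)_b.
\]
Then $w$ has the stated form, satisfies $w_{t+n}=(-1)^{k-1}w_t$, and has rank $k$. By the Cauchy--Binet formula its Pl\"ucker coordinates are regular functions on $\tPio_f$, real at real points.

It remains to check that $f_w=m$. Given $t$, let $b$ be the integer with $p(b)=t$, so that $q(b)=m(t)$. By construction, $Y_{cb}=0$ when $q(c)>m(t)$. On the other hand, each nonzero term of
\[
Y_{cb}=\sum_d(X^{-1})_{cd}R_{db}
\]
has $q(c)\ge q(d)\ge t$ by Lemma~\ref{lem:relations}. Thus $Y_{cb}=0$ when $q(c)<t$, and $Y_{cb}=R_{cb}\ne0$ when $q(c)=t$. Column $b$ of the identity $(vX)Y=0$ therefore shows that
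\[
w_t\in\spn(w_{t+1},\dots,w_{m(t)}).
\]
So $f_w(t)\le m(t)$ for all $t$. Both permutations have average $k$, so they are equal.

(b) In this case $\omega q\omega$ is compatible with $f^\vee$ and conjugates it to $m^\vee$. Reverse the columns, apply (a) to the pair $(f^\vee,\omega q\omega)$, and reverse the columns again.
\end{proof}

For an affine permutation $r$, let $vr$ be the matrix with columns $(vr)_t=v_{r(t)}$. Define periodic signs
\[
\epsilon_t=(-1)^{\#\{u\,:\,(t,u)\in\Inv(r)\}}.
\]

\begin{lem}[Minors of closed subsets]\label{lem:minors}
Let $I$ be an $r$-closed $k$-subset.
\begin{enumerate}
\item[(a)] If $v'_t\in v_t+\spn(v_u:(t,u)\in\Inv(r))$ for all $t$, then $\Delta_I(v')=\Delta_I(v)$.
\item[(b)] We have $\Delta_I(vr)=\big(\prod_{t\in I\cap[n]}\epsilon_t\big)\Delta_{r(I)}(v)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), order the $k$ columns in $I$ by the periodic quantity $r(t)-t$. If $t\in I$ and $(t,u)\in\Inv(r)$, then $u\in I$ and $r(u)-u<r(t)-t$. So the change of columns within $I$ is unitriangular. Part (b) is a sign count, given in Section~\ref{sec:signproof}.
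\end{proof}

\begin{cor}[Maps in both directions]\label{cor:maps}
Let $q$ be compatible with $f$, and put $r=q^{-1}$ and $m=qfq^{-1}$. If $\Inv(r)\subseteq\Inv(m^{-1})$, then there are regular maps $\Phi\colon\tPio_f\to\tPio_m$ and $\Psi\colon\tPio_m\to\tPio_f$, preserving real points, such that
\begin{equation}\label{eq:pullback}
\Phi^*\Delta_I=\Delta_{r(I)}\quad\text{and}\quad\Psi^*\Delta_{r(I)}=\Delta_I\qquad\text{for every $r$-closed }I.
\end{equation}
\end{cor}

\begin{proof}
Let $\Phi_0\colon v\mapsto w$ be the map of Proposition~\ref{prop:shift}(a) for $(f,q)$. Let $\Psi_0\colon w\mapsto v$ be the map of Proposition~\ref{prop:shift}(b) for $(m,r)$. They satisfy, respectively,
\begin{align*}
w_t&\in(vr)_t+\spn((vr)_u:(t,u)\in\Inv(r)),\\
(vr)_t&\in w_t+\spn(w_u:(t,u)\in\Inv(r)).
\end{align*}
In both cases Lemma~\ref{lem:minors} gives $\Delta_I(w)=\Delta_I(vr)=\big(\prod_{t\in I\cap[n]}\epsilon_t\big)\Delta_{r(I)}(v)$. Let $\epsilon$ be the involution of $\tPio_m$ which multiplies column $t$ by $\epsilon_t$, and take $\Phi=\epsilon\circ\Phi_0$ and $\Psi=\Psi_0\circ\epsilon$.
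\end{proof}

We show in the next section that $\Phi$ and $\Psi$ are mutually inverse.

\begin{example}
Take $\pi=465213$ and $\rho=123546$, the running example of \cite{FSB}. Listing values on $[6]$, we have $f=[4,6,5,8,7,9]$, $q=r=[1,2,3,5,4,6]$, and $m=[5,6,4,7,8,9]$. Up to translation, the only inversion of $q$ is $(4,5)$. Column $5$ of $R$ is the relation
\[
v_5-\frac{\Delta_{356}}{\Delta_{346}}\,v_4+\frac{\Delta_{456}}{\Delta_{346}}\,v_3=0,
\]
and $(vX)_5$ is the sum of its first two terms. Since $\epsilon_4=-1$, we obtain
\[
\Phi(v)=\Big(v_1,\ v_2,\ v_3,\ \frac{\Delta_{456}}{\Delta_{346}}\,v_3,\ v_4,\ v_6\Big).
\]
The third and fourth columns are parallel, as $m(3)=4$ requires. The minors of the Grassmann necklace $123,235,356,456,156,126$ pull back to those of the relabeled necklace $123,234,346,456,146,126$.
\end{example}

\section{Cluster structures and positivity}\label{sec:main}

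\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f,i\in\bd(k,n)$ be the lifts of $\pi$ and $\pi\rho$. Put $q=i^{-1}f$ and $r=q^{-1}$, so that $r$ reduces to $\rho$. By hypothesis $\ell(f)=\ell(i)+\ell(q)$, so $q$ is compatible with $f$ by \eqref{eq:additive}. By Lemma~\ref{lem:bounded}, the lift of $\mu$ is $m=qfq^{-1}\in\bd(k,n)$. The target labels of $G^\rho$ are the sets $r(I)$, for $I$ a target label of $G$. Those of the boundary faces form the necklace of $(f,q)$.

By Theorems~\ref{thm:KLS} and~\ref{thm:OPS}, both forms of (2) say that $\ell(m)=\ell(f)$. Since $m^{-1}=i^{-1}r$ and $\ell(f)=\ell(i^{-1})+\ell(r)$, it follows from \eqref{eq:additive} that (2) is equivalent to
\begin{equation}\label{eq:star}
\Inv(r)\subseteq\Inv(m^{-1}).
\end{equation}
When \eqref{eq:star} holds, every target label of $G$ is $r$-closed, by Corollary~\ref{cor:faces}.

\smallskip
\emph{Weak separation.} If (2) holds, then all target labels of $G^\rho$ are pairwise weakly separated, by Theorem~\ref{thm:OPS} and Lemma~\ref{lem:separated}. Conversely, if the boundary labels are pairwise weakly separated, then Corollary~\ref{cor:necklace} gives \eqref{eq:star}. So (2) is equivalent to both forms of (3).

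\smallskip
\emph{The cluster structure.} Each of (1) and (4) implies (2) by comparing dimensions. Assume (2), and let $\Phi,\Psi$ be as in Corollary~\ref{cor:maps}. By \eqref{eq:pullback}, the endomorphism $\Psi^*\Phi^*$ of the domain $\bbc[\tPio_m]$ fixes the variables of $\Sigma^T_G$. These generate its fraction field by Theorem~\ref{thm:GL}, so $\Psi^*\Phi^*$ is the identity. In particular $\Psi^*\colon\bbc[\tPio_f]\to\bbc[\tPio_m]$ is surjective. The two rings are finitely generated domains of the same dimension, so $\Psi^*$ is also injective. Thus $\Phi$ and $\Psi$ are inverse isomorphisms, which proves (4).

By \eqref{eq:pullback}, the isomorphism $\Phi^*$ carries $\Sigma^T_G$ to $\Sigma^T_{G^\rho}$, variable by variable. So $\Sigma^T_{G^\rho}$ is a seed, and
\[
\mca(\Sigma^T_{G^\rho})=\Phi^*\mca(\Sigma^T_G)=\Phi^*\bbc[\tPio_m]=\bbc[\tPio_f].
\]
This proves (1).

\smallskip
\emph{Positivity.} By Theorem~\ref{thm:GL}, the positive part defined by $\Sigma^T_{G^\rho}$ is $P=\Psi(\tPio_{m,>0})$. This is a connected set of real points. The variables of $\Sigma^T_{G^\rho}$ are Pl\"ucker coordinates which do not vanish identically, so $P$ contains the nonempty set $\tPio_{f,>0}$. The two descriptions of $\tPio_{f,>0}$ in Theorem~\ref{thm:KLS} show that it is both open and closed among the real points of $\tPio_f$. Hence $P=\tPio_{f,>0}$.
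\end{proof}

\section{Proofs}\label{sec:proofs}

We supply the two postponed arguments.

\subsection{Proof of Lemma~\ref{lem:closure}}\label{sec:closureproof}
Suppose that $(x,y)\in\Inv(q)$ with $y\in K$ and $x\notin K$. Keeping $y$ fixed, choose $x$ as large as possible. Put $t=q(x)$ and $I=I_t$, so that $x\in I\setminus K$. We show that $I$ and $K$ are not weakly separated.

Whenever $(x,z)\in\Inv(q)$, Lemma~\ref{lem:bounded} gives $q(z)<t\le p(z)+n$, so $z\notin I$ by \eqref{eq:absent}. In particular $y\in K\setminus I$. If $x<z<y$ and $z\notin K$, then $q(z)<q(y)<q(x)$ by the choice of $x$, and again $z\notin I$. Thus
\begin{equation}\label{eq:gap}
\text{no element of $I\setminus K$ lies in $(x,y]$.}
\end{equation}

Consider the interval $J=\{z:x<z<f(x)\}$, whose elements are distinct modulo $n$. It contains $y$, because $y<f(y)<f(x)$ by compatibility. We claim that
\begin{equation}\label{eq:count}
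|I\cap J|\ \ge\ |L_t\cap J|\ =\ |J\setminus f^{-1}(J)|\ \ge\ |K\cap J|.
\end{equation}
The first inequality is clear. The last follows from (V1), applied at a point where the columns in $K$ are independent. For the equality, let $D=\{z:q(z)<t\}$. Then $f(D)=\{z:p(z)<t\}$ contains $D$, and $L_t=f(D)\setminus D$. Therefore
\[
|L_t\cap J|=|D\cap f^{-1}(J)|-|D\cap J|.
\]
Elements of $J\cap f^{-1}(J)$ cancel from this difference. An element $z\in f^{-1}(J)\setminus J$ has $z<x$ and $f(z)<f(x)$, so it lies in $D$ by \eqref{eq:compatible}. An element $z\in J\setminus f^{-1}(J)$ has $z>x$ and $f(z)>f(x)$, so it does not. The difference is therefore $|f^{-1}(J)\setminus J|=|J\setminus f^{-1}(J)|$, which proves \eqref{eq:count}.

Since $J$ contains $y\in K\setminus I$, it follows from \eqref{eq:count} that $J$ contains some $z\in I\setminus K$. By \eqref{eq:gap}, we have $z>y$. Now let $J'=[f(x),x+n]$ be the complement of $J$ in the period $(x,x+n]$. Both $I$ and $K$ have $k$ elements in this period, so $|K\cap J'|\ge|I\cap J'|$. Since $J'$ contains $x+n\in I\setminus K$, it also contains some $z'\in K\setminus I$. The chain
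\[
x<y<z<z'<x+n
\]
contradicts the weak separation of $I$ and $K$.\qed

\subsection{Proof of Lemma~\ref{lem:minors}(b)}\label{sec:signproof}
If $a_1,\dots,a_k\in\bbz$ represent the residues of a $k$-subset $A$, then
\[
\det(v_{a_1},\dots,v_{a_k})=(-1)^N\Delta_A(v),\qquad N=\sum_{j<l}\Big\lfloor\frac{a_l-a_j}{n}\Big\rfloor.
\]
Indeed, this holds when $1\le a_1<\dots<a_k\le n$. Both sides change sign when two adjacent indices are exchanged, and both are multiplied by $(-1)^{k-1}$ when one index is shifted by $n$.

Take $a_j=r(t_j)$, where $I\cap[n]=\{t_1<\dots<t_k\}$. For $j<l$, put $h=\lfloor(a_l-a_j)/n\rfloor$. Then $r$ has $\max(0,-h)$ inversions $(t_j,u)$ with $u\equiv t_l\pmod n$, and $\max(0,h)$ inversions $(t_l,u)$ with $u\equiv t_j\pmod n$. Summing over $j<l$, we find that $N$ has the parity of
\[
\#\{(t,u)\in\Inv(r): t\in I\cap[n],\ u\in I\}.
\]
The condition $u\in I$ is automatic because $I$ is $r$-closed. Hence $(-1)^N=\prod_{t\in I\cap[n]}\epsilon_t$.\qed

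\end{document}
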